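\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\st}{\mathsf{t}}

\title{Convergence of the operator product expansion of a scalar field\\
on a real analytic Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a scalar field with a polynomial self-interaction on a real analytic Riemannian manifold of dimension $D\geq2$, and we prove that its operator product expansion converges at every order of renormalized perturbation theory. On curved backgrounds this expansion was known only as an asymptotic one. We treat observables as equivariant sections over the space of parametrices, which reduces the problem to an identity in the Hadamard fibre. First we construct an E-product which is holomorphic under complex dilations of the background. Next we single out a basis of local and covariant composite fields and we bound them geometrically in the number of derivatives. Finally we obtain coefficients, independent of the Green function and of the spectator fields, for which the expansion converges absolutely and is associative. Convergence holds up to any fixed fraction of the distance to the nearest spectator, inside a ball whose radius decreases at most like an inverse power of the perturbative order. On surfaces and on spaces of constant curvature one ball serves for all orders.
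\end{abstract}

\section{Introduction}

The operator product expansion (OPE) replaces a product of local fields at nearby points by a series of local fields at a single point,
\begin{equation}\label{eq:ope}
\langle\cO_1(x_1)\cdots\cO_n(x_n)\,S\rangle\sim\sum_B\cC^B(x_1,\dots,x_n;z)\,\langle\cO_B(z)\,S\rangle\,,
\end{equation}
with coefficients which depend neither on the state nor on the spectator fields $S$ \cite{Wi69,Zi73}. It is especially valuable on a curved background, where no preferred state is available, and Hollands and Wald have proposed to take the coefficients as the definition of the theory \cite{HW10,HW23}. For this programme it matters whether \eqref{eq:ope} is an equality. If the series converges, the coefficients and the one-point functions determine the correlations at finite distances. If it is only asymptotic, they leave undetermined every term which vanishes to infinite order at $z$.

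Convergence is well understood for conformal theories \cite{Ma77,PRER12}. Without conformal symmetry it was discovered by Hollands and Kopper, at each loop order of the massive $\varphi^4$ model on $\R^4$ \cite{HK12}, and it was later extended to the massless model \cite{HHK16}. For the same model Holland and Hollands proved associativity, first in a domain shrinking with the order \cite{HH13} and then up to the nearest spectator \cite{HH15}. All these results concern flat space. On curved backgrounds the perturbative OPE has been constructed by Hollands in Lorentzian signature \cite{Ho07} and by Fr\"ob in Riemannian signature \cite{Fr21}. In both cases the expansion and its associativity are established in the asymptotic sense. To our knowledge, whether the perturbative OPE converges on a curved manifold has remained open.

In this paper we answer this question for real analytic Riemannian backgrounds. The dimension is arbitrary, and the interaction may contain derivatives and need not be renormalizable. We construct local and covariant composite fields $N_B$ and coefficients $\cC^B$ with the following property, {\it cf.} Theorem \ref{thm:main}. Given an order $L$ and a number $K>1$, there is $r_0>0$ such that, if the points $x_i$ lie within distance $t$ of $z$ and the spectators lie at distance at least $R$, with $K^2t<R\leq r_0$, then up to order $L$
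\[
|\cC^B|\leq C\,(Kt)^{|B|}\,,\qquad|\langle N_B\,S\rangle|\leq C\,(K/R)^{|B|}\,,
\]
and \eqref{eq:ope} is an equality. Here $|B|$ counts the derivatives in $N_B$. Thus the ratio $t/R$ can be taken arbitrarily close to $1$, which is optimal already for the free field. As consequences we obtain associativity as an identity between convergent series, and the convergence of the expansion of the correlation functions in powers and logarithms of the distance. The latter statement does not refer to a basis of composite fields.

Our starting point is the idea of Dappiaggi, Drago and Rinaldi \cite{DDR20} to regard an observable as an equivariant section over the affine space of all parametrices, and to multiply observables with an E-product which factorizes on disjoint supports. An identity between sections can be checked in whichever fibre is most convenient. We prove the OPE in the fibre of the Hadamard parametrix, where dilations act exactly, and we transport it to every Green function at once.

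Two difficulties have to be overcome. First, the interaction is not confined to a neighbourhood of $z$, so that there is no gap between the fields to be expanded and the rest. We use the fact that, at a finite order, the vertices always leave some thin spherical shell empty. The E-product factorizes across this shell, and the propagators which cross it are analytic in their inner argument. Secondly, the renormalization of a composite field with $d$ derivatives involves subtractions of order $d$, which have to be controlled uniformly. We do so by solving the renormalization group equation on Taylor coefficients, using holomorphy under complex dilations of the background.

Several ingredients are borrowed. The factorization property goes back to Epstein and Glaser and, in Euclidean signature, to Keller \cite{Kel09}. The dilated backgrounds are those of the scaling expansion of \cite{HW02}, and our extension of distributions is a form of analytic renormalization \cite{Sp68,DFKR14}. Fixing the new term of an expansion by what remains at the origin is familiar from Tkachov's asymptotic operation \cite{Tk93}. Integrating a flow equation for composite fields with suitable boundary conditions is the strategy of \cite{KK93,HK12}. We stress two limitations. The series in the coupling constant remains formal, as in the perturbative works above. Moreover, for a general metric our radius $r_0$ depends on $L$, and we do not know whether this is necessary. We show that it does not in a conformally flat chart.

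In Section \ref{sec:setting} we collect our conventions, and in Section \ref{sec:E} we construct the E-product. Section \ref{sec:shell} contains the analytic tools, which are used in Section \ref{sec:normal} to define and to estimate the composite fields. The expansion and its consequences are proved in Section \ref{sec:ope}. Appendix \ref{app} records a standard fact on elliptic equations.

\subsection{General Setting}\label{sec:setting}

Let $(M,g)$ be a real analytic Riemannian manifold without boundary, of dimension $D\geq2$, and let $c$ be a real analytic function on $M$. We set $h:=(g,c)$ and $E:=-\Delta_g+c$. A \emph{parametrix} is a symmetric $P\in\cD'(M\times M)$ such that $E_xP-\delta$ is smooth. It is a \emph{Green function} if $E_xP=\delta$. Near the diagonal each parametrix differs by a smooth function from the Hadamard parametrix
\begin{equation}\label{eq:H}
H=u\,\sigma^{1-D/2}+v\,(\log\sigma-2\ell)\,.
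\end{equation}
Here $\sigma$ is half the squared geodesic distance and $e^\ell$ is a reference length. Since $h$ is analytic, the Hadamard series for $u$ and $v$ converge to analytic functions and $E_xH-\delta$ is analytic \cite[Ch. 5]{Ga98}. The functions $u,v$ are symmetric \cite{Mo99}, and their Taylor coefficients are polynomials in the derivatives of $h$.

We consider polynomial functionals $F(\varphi)=\sum_nF_n(\varphi,\dots,\varphi)$ on $C^\infty(M)$, where the $F_n$ are symmetric, compactly supported distributions. If $F$ and $G$ have disjoint supports and $P,Q$ are parametrices, we put as in \cite{DDR20}
\[
F\cdot_PG:=\sum_{i\geq0}\frac1{i!}\big\langle F^{(i)}\otimes G^{(i)},P^{\otimes i}\big\rangle\,,\qquad
\alpha^Q_P:=\exp\Upsilon_{P-Q}\,,\qquad\Upsilon_WF:=\tfrac12\big\langle F^{(2)},W\big\rangle\,.
\]
These maps satisfy
\begin{equation}\label{eq:intertwine}
\alpha^Q_P(F\cdot_QG)=\alpha^Q_PF\cdot_P\alpha^Q_PG\,.
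\end{equation}
An observable is a family $(F_P)_P$ which is \emph{equivariant}, that is, $F_P=\alpha_P^QF_Q$.

A \emph{local field} is a polynomial in the derivatives of $\varphi$ at a point. It is \emph{covariant} if it is a component of a tensor built polynomially from $g$, $g^{-1}$ and the covariant derivatives of $\varphi$, of $c$ and of the curvature. Its dimension $[\,\cdot\,]$ is computed from $[\varphi]=(D-2)/2$, $[\nabla]=1$ and $[c]=[\mathrm{Riem}]=2$. Covariant fields are always taken to have a definite dimension. We fix a covariant scalar $V$, for instance $V=-\varphi^4/4!$, and we write
\[
V(f):=\int_MfV\mu_g\,,\qquad b:=D-[V]\in\tfrac12\mathbb{Z}\,.
\]
The coupling constant $\lambda$ is a formal parameter of dimension $b$.

\section{The E-Product and its Dependence on the Background}\label{sec:E}

In this section we construct an E-product in the sense of \cite{DDR20}. The induction is the usual one, but we need it for complex backgrounds, and so we give the details.

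\begin{Definition}
A \emph{Hadamard datum} on an open set $\Omega\subset\R^D$ is a quadruple $\fh=(\sigma,u,v,\ell)$. Here $\ell\in\R$, while $\sigma,u,v$ are smooth, symmetric, complex functions on $\Omega\times\Omega$. We require that $\sigma$ vanishes to second order on the diagonal and that, locally, $\operatorname{Re}\sigma\geq\epsilon|y-y'|^2$ for some $\epsilon>0$. For $a\in\Omega$ and $\rho>0$ we set
\[
\fh^{a,\rho}:=(\rho^{-2}\sigma,\;u,\;\rho^{D-2}v,\;\ell-\log\rho)\,,
\]
the functions being evaluated at $(a+\rho y,a+\rho y')$.
\end{Definition}

The first three entries of $\fh^{a,\rho}$ are smooth up to $\rho=0$. Defining $H[\fh]$ by \eqref{eq:H}, we have $H[\fh](a+\rho y,a+\rho y')=\rho^{2-D}H[\fh^{a,\rho}](y,y')$.

Let $\Gamma$ be a multigraph without loops on the vertices $1,\dots,m$, in which every edge $e$ from $i$ to $j$ carries multi-indices $\alpha,\beta$. At distinct points we put
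\[
H_e:=\partial^\alpha_{y_i}\partial^\beta_{y_j}H(y_i,y_j)\,,\qquad A_\Gamma:=\prod_eH_e\,,\qquad\omega_\Gamma:=\sum_e(D-2+|\alpha|+|\beta|)\,.
\]
For a nonempty proper subset $I$ of the vertices, $\Gamma_I$ is the induced subgraph and $U_I$ is the set where $y_i\neq y_j$ for all $i\in I$, $j\notin I$. We call a family of distributions \emph{regular} if, locally, it is a polynomial in $\ell$ and a smooth function of the other parameters, holomorphic in the complex ones, with values in the dual of $C^k_c$ for one fixed $k$.

\begin{proposition}\label{prop:kernels}
There are distributions $\st_\Gamma[\fh]\in\cD'(\Omega^m)$, equal to $1$ for $m=1$, with the following properties.
\begin{enumerate}
\item[(i)] On $U_I$ we have $\st_\Gamma=(\st_{\Gamma_I}\otimes\st_{\Gamma_{I^c}})\prod_eH_e$, the product running over the edges between $I$ and $I^c$.
\item[(ii)] They behave like $A_\Gamma$ under restriction to open subsets, relabelling of the vertices and changes of coordinates. Moreover $\st_\Gamma[\fh](a+\rho y)=\rho^{-\omega_\Gamma}\st_\Gamma[\fh^{a,\rho}](y)$.
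\item[(iii)] If $\sigma,u,v$ depend smoothly on real parameters and holomorphically on complex ones, then $\st_\Gamma(a,a+y_2,\dots,a+y_m)$ is a regular family of distributions in $(y_2,\dots,y_m)$, with $a$ as an additional parameter.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume the statement for fewer than $m$ vertices. The sets $U_I$ cover the complement of the thin diagonal. The expressions in (i) agree on $U_I\cap U_J$, since both factorize over the common refinement of the two partitions. Hence they define a distribution $\st^0_\Gamma$ off the thin diagonal, which inherits (ii) and (iii).

Put $\Sigma:=\sum_{i<j}\sigma(y_i,y_j)$, which has positive real part off the thin diagonal. We extend $(e^{-2\ell}\Sigma)^\zeta\,\st^0_\Gamma$. Choose $\eta\in C^\infty_c(\R^{D(m-1)}\setminus\{0\})$ with $\int_0^\infty\eta(y/\rho)\,d\rho/\rho=1$. For a test function $\psi(y_2,\dots,y_m)$ supported near $0$ and for $\operatorname{Re}\zeta$ large, set
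\[
\langle\st^\zeta_\Gamma(a,a+\cdot),\psi\rangle:=e^{-2\ell\zeta}\int_0^{\rho_0}\rho^{2\zeta+D(m-1)-\omega_\Gamma}\,
\big\langle(\Sigma^\zeta\st^0_\Gamma)[\fh^{a,\rho}](0,\cdot),\;\eta\,\psi(\rho\,\cdot)\big\rangle\,\frac{d\rho}{\rho}\,,
\]
where $\rho_0$ is so large that $\eta\,\psi(\rho\,\cdot)=0$ for $\rho\geq\rho_0$. By (iii) the bracket is a polynomial in $\log\rho$ whose coefficients are smooth on $[0,\rho_0]$ and entire in $\zeta$. The integral therefore converges, and by (ii) it extends $(e^{-2\ell}\Sigma)^\zeta\st^0_\Gamma$.

Let $\chi_\epsilon$ be cutoffs supported within distance $O(\epsilon)$ of the thin diagonal, with $\partial^\alpha\chi_\epsilon=O(\epsilon^{-|\alpha|})$. The formula shows that $\chi_\epsilon\st^\zeta_\Gamma\to0$ as $\epsilon\to0$. At most one extension has this property, and the property refers neither to a chart nor to a distinguished vertex. Since $e^{-2\ell}\Sigma$ is invariant under the rescaling of the datum, $\st_\Gamma^\zeta$ satisfies (ii).

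Taylor expansion of the coefficients at $\rho=0$ continues $\st^\zeta_\Gamma$ meromorphically in $\zeta$. We let $\st_\Gamma$ be the constant term of the Laurent series at $\zeta=0$. It equals $\st^0_\Gamma$ off the thin diagonal and it satisfies (ii). The number of Taylor terms needed to reach $\zeta=0$ depends only on $\Gamma$ and not on how often we differentiate in the parameters. This gives (iii).
\end{proof}

At distinct points, Wick's formula expresses $\cO_1(y_1)\cdot_H\ldots\cdot_H\cO_m(y_m)$ as a finite sum of amplitudes $A_\Gamma$ multiplied by derivatives of $\varphi$ at the points $y_i$. Replacing each $A_\Gamma$ by $\st_\Gamma$ defines $T_H(\cO_1(y_1),\dots,\cO_m(y_m))$ at all points of a small chart. For a parametrix $P$ we put $T_P:=\alpha^H_PT_H$ there. Near an arbitrary configuration in $M^m$ we define $T_P$ as the $\cdot_P$-product over the clusters of coinciding points. By (i), (ii) and \eqref{eq:intertwine} this is consistent. The resulting \emph{E-product} is symmetric, equivariant, local and covariant, and it obeys \emph{support factorization},
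\begin{equation}\label{eq:fact}
T_P(\mathcal{X},\mathcal{Y})=T_P(\mathcal{X})\cdot_PT_P(\mathcal{Y})\,,
\end{equation}
whenever the arguments in the list $\mathcal{X}$ are supported away from those in $\mathcal{Y}$.

Let $X=\cO_1(x_1)\cdots\cO_n(x_n)$ be a product at \emph{distinct} points. Each cluster contains at most one $x_i$, which can be taken as the base point $a$ in (iii). Hence $T_P(X,V(f_1),\dots,V(f_m))$ is well defined, and smooth in the $x_i$, without smearing. We abbreviate
\[
X(f_1,\dots,f_m):=T_H(X,V(f_1),\dots,V(f_m))\,,
\]
and we write $X(f_I)$ when only the functions with index in $I$ are present.

\begin{Definition}
Given a Green function $P$ and $f\in C^\infty_c(M)$, the \emph{correlation function} of $X$ is the formal power series
\[
\langle X\rangle:=\frac{T_P(X,e^{\lambda V(f)})}{T_P(e^{\lambda V(f)})}\bigg|_{\varphi=0}\,,\qquad
T_P(X,e^{\lambda V(f)}):=\sum_{m\geq0}\frac{\lambda^m}{m!}\,T_P(X,\underbrace{V(f),\dots,V(f)}_m)\,.
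\]
If $M$ is compact one may take $f=1$.
\end{Definition}

\section{Factorization across Thin Shells}\label{sec:shell}

Our next goal is a quantitative form of \eqref{eq:fact}. We fix $z\in M$ and an analytic chart centred at $z$ with $g_{ij}(0)=\delta_{ij}$. The canonical choice is given by normal coordinates. We call the chart \emph{conformal} if $g_{ij}$ is proportional to $\delta_{ij}$ throughout. We denote by $\B_r$ the closed real ball of radius $r$. For $r<r'$, $\cD_{r,r'}$ is the space of smooth functions which are constant on $\B_r$ and supported in $\B_{r'}$.

A number $\kappa\in(1,2]$ will measure the thickness of the shells. We choose $\chi\in\cD_{1,\kappa}$ with $\chi(0)=1$ and we put $\chi_\rho:=\chi(\cdot/\rho)$.

\subsection{Complex dilations}

Write $\sigma=\frac12q_{ij}(y,y')(y-y')^i(y-y')^j$ with $q$ analytic. Choose $r_*,A>0$ with $32Ar_*\leq1$ such that $g^{\pm1},\sqrt{\det g},c,q,u,v$ are holomorphic near the complex ball of radius $2r_*$ in each variable, and $\|q-1\|\leq A\max(|y|,|y'|)$ there. For complex $s$ put
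\[
\sigma_s:=s^{-2}\sigma(s\cdot,s\cdot)\,,\qquad u_s:=u(s\cdot,s\cdot)\,,\qquad v_s:=s^{D-2}v(s\cdot,s\cdot)\,.
\]
Together with $\ell$, these form a Hadamard datum on $\{|sy|<2r_*\}$ which is holomorphic in $s$. It corresponds to the background $h_s:=(g(s\cdot),s^2c(s\cdot))$. The physical background is $h_1$, while $h_0$ is flat and $\sigma_0=\frac12\sum_i(y^i-y'^i)^2$. From now on $H$, $T_H$ and all covariant fields, including $V\mu_g$, refer to $h_s$. We display the parameters $(s,\ell)$ only when needed.

Let $(\delta_\rho\varphi)(y):=\rho^{(D-2)/2}\varphi(\rho y)$. Let $X$ be a product of covariant fields of total dimension $[X]$, and let $X_\rho$ be the same product at the points $\rho x_i$. Proposition \ref{prop:kernels}(ii) gives
\begin{equation}\label{eq:scaling}
X_\rho^{s,\ell}\big(f_1(\cdot/\rho),\dots,f_m(\cdot/\rho)\big)(\varphi)=\rho^{mb-[X]}\,X^{\rho s,\,\ell-\log\rho}(f_1,\dots,f_m)(\delta_\rho\varphi)\,.
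\end{equation}

\begin{lemma}\label{lem:cone}
There is $r_\kappa\in(0,r_*/4]$ such that $\sigma_s(\zeta y,y')\neq0$ for all real $y,y'$ with $y'\neq0$ and all complex $s,\zeta$ with
\[
|sy'|\leq r_*\,,\qquad|\zeta y|\leq|y'|/\kappa\,,\qquad|s\zeta y|\leq r_\kappa\,.
\]
One can take $r_\kappa=\min\{r_*/4,\,(1-1/\kappa)^2/(16A)\}$. In a conformal chart, for $r_*$ small enough, one can take $r_\kappa=r_*/4$ for every $\kappa$.
\end{lemma}

\begin{proof}
If $\vartheta$ is the angle between $y$ and $y'$, then
\[
2\sigma_0(\zeta y,y')=(|y'|-\zeta|y|e^{i\vartheta})(|y'|-\zeta|y|e^{-i\vartheta})\,.
\]
Hence $|\sigma_0|\geq\frac12(1-1/\kappa)^2|y'|^2$, whereas $|\sigma_s-\sigma_0|\leq2A|sy'|\,|y'|^2$. This settles the case $|sy'|\leq2r_\kappa$. In the remaining case $|\zeta y|\leq|y'|/2$, so that $|\sigma_0|\geq|y'|^2/8>2Ar_*|y'|^2$.

In a conformal chart the complex null geodesics are straight null lines. Therefore $\sigma$ vanishes on the complex zero set of $\sigma_0$. As $\sigma_0$ has no repeated factor, $\sigma/\sigma_0$ is holomorphic. It equals $1$ at the origin, and so it has no zeros if $r_*$ is small.
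\end{proof}

\subsection{Functionals of analytic configurations}

Let $\varphi_d$ be the homogeneous part of degree $d$ in the Taylor series of $\varphi$ at $0$. If $\varphi=\sum_d\varphi_d$ on $\B_r$, we put
\[
\|\varphi\|_r:=\sum_dr^d\sup_{\B_1}|\varphi_d|\,,
\]
and otherwise $\|\varphi\|_r:=\infty$. For $r\leq r'$ consider the functions $\varphi\in C^\infty(\B_{r'})$ for which the norm $\|\varphi\|_r+\|\varphi\|_{C^k(\B_{r'})}$ is finite.

\begin{Definition}
We denote by $\fF_{r,r',k}$ the Banach space of bounded polynomials $F=\sum_{n\leq k}F_n$ on this normed space. The norm $\|F\|_{r,r',k}$ is the sum of the norms of the symmetric multilinear forms $F_n$.
\end{Definition}

Restriction maps $\fF_{r,r',k}$ contractively to every space with larger indices, and we use this without comment.

In each degree we choose an Auerbach basis of the real homogeneous polynomials. Thus we have polynomials $e_a$ of degree $|a|$ with $\sup_{\B_1}|e_a|=1$, and dual functionals $\varepsilon_a$ with $|\varepsilon_a(\varphi)|\leq\sup_{\B_1}|\varphi_{|a|}|$. For $B=(a_1,\dots,a_n)$ we set
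\[
O_B(\varphi):=\prod_i\varepsilon_{a_i}(\varphi)\,,\qquad n(B):=n\,,\qquad|B|:=\sum_i|a_i|\,,\qquad[B]:=n\tfrac{D-2}2+|B|\,.
\]
The $O_B$ span the local fields at $z$, and $\|O_B\|_{r,r',k}\leq r^{-|B|}$ for $k\geq n(B)$. For fixed $n$, the number of labels $B$ with $n(B)\leq n$ and $|B|=d$ grows polynomially in $d$. All coefficients indexed by $B$ are taken symmetric in $a_1,\dots,a_n$. The \emph{Taylor coefficients} of a functional are $F^B:=F_n(e_{a_1},\dots,e_{a_n})$.

\begin{lemma}\label{lem:taylor}
If $F\in\fF_{r,r',k}$, then $|F^B|\leq C\,(1+|B|)^{2k^2}\,r'^{\,|B|}\,\|F\|_{r,r',k}$. For every $r''>r'$ we have $F=\sum_BF^BO_B$, with absolute convergence in $\fF_{r'',r'',k}$.
\end{lemma}

\begin{proof}
A real polynomial $p$ of degree $d$ satisfies $\sup_{\B_1}|\nabla p|\leq d^2\sup_{\B_1}|p|$ \cite{Ke28}. Hence
\[
\|e_a\|_r+\|e_a\|_{C^k(\B_{r'})}\leq C(1+|a|)^{2k}r'^{\,|a|}\,,
\]
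which gives the bound. It also shows that $\varphi=\sum_a\varepsilon_a(\varphi)e_a$ converges absolutely in this norm whenever $\|\varphi\|_{r''}<\infty$. We insert this series in each argument of $F_n$.
\end{proof}

\begin{lemma}\label{lem:product}
Let $\rho\leq r'$, $|s|\rho\leq r_\kappa$ and $|s|r'\leq r_*$. Let $G=S(g_1,\dots,g_m)$, where the points of the possibly empty product $S$ and the supports of the $g_j$ lie in $\{\rho\leq|y|\leq r'\}$. Then $F\mapsto F\cdot_HG$ defines a bounded map
\[
\fF_{\rho/\kappa^2,\,\rho/\kappa,\,k}\longrightarrow\fF_{\rho/\kappa^2,\,r',\,k'}
\]
for some $k'$. Its norm is at most $C\prod_j\|g_j\|_{C^{k'}}$, uniformly in $s$ and locally uniformly in $\ell$.
\end{lemma}

\begin{proof}
Let $|y|=1$ and $\rho\leq|y'|\leq r'$. By Lemma \ref{lem:cone} the function $\zeta\mapsto\partial^\beta_{y'}H(\zeta y,y')$ is holomorphic on the disc $|\zeta|\leq\rho/\kappa$. By compactness it is bounded uniformly in $y,y',s$. Cauchy's estimate then bounds $\|\partial_{y'}^\beta H(\cdot,y')\|_{\rho/\kappa^2}$, and the $C^k(\B_{\rho/\kappa})$ norm is bounded as well. Consequently
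\[
F_n\big(H(\cdot,y_1),\dots,H(\cdot,y_i),\varphi_{i+1},\dots,\varphi_n\big)
\]
is smooth in $y_1,\dots,y_i$ on the shell, with derivatives controlled by the norms of $F$ and of the $\varphi_j$. The product $F\cdot_HG$ is obtained by pairing these functions with the functional derivatives of $G$. By Proposition \ref{prop:kernels}(iii), these pairings involve a fixed number of derivatives at points of the shell.
\end{proof}

\subsection{The empty shell}

\begin{Definition}
A product $g_1\otimes\dots\otimes g_m$ is \emph{split at radius $\rho$}, with \emph{outer set} $J$, if $g_j$ vanishes on $\B_\rho$ for $j\in J$ and $g_i\in\cD_{\rho/\kappa^2,\,\rho/\kappa}$ for $i\notin J$.
\end{Definition}

\begin{lemma}\label{lem:split}
Let $f_1,\dots,f_m$ be constant on $\B_\rho$. Then $f_1\otimes\dots\otimes f_m$ is a finite sum of products, each split at one of the radii $\kappa^{-2i}\rho$ with $0\leq i\leq m$. Every outer set contains all $j$ for which $f_j$ vanishes on $\B_\rho$. The factors are obtained by multiplying the $f_j$ by smooth functions from a finite list which depends only on $\rho,\kappa,m$.
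\end{lemma}

\begin{proof}
Let $J$ be the set of indices of the factors vanishing on $\B_\rho$, and put $\chi':=\chi_{\rho/\kappa^2}$. For $i\notin J$ write $f_i=f_i\chi'+f_i(1-\chi')$, and expand the product. The term in which all these factors carry $\chi'$ is split at radius $\rho$. In each of the other terms all factors are constant on $\B_{\rho/\kappa^2}$, and a set of factors strictly larger than $J$ vanishes there. We repeat the procedure on these terms with $\rho/\kappa^2$ in place of $\rho$. It stops after at most $m$ repetitions.
\end{proof}

\begin{remark}\label{rem:telescope}
Suppose in addition that $\psi=1$ on $\B_\rho$. By telescoping,
\[
f_1\otimes\dots\otimes f_m-f_1(0)\cdots f_m(0)\,\psi^{\otimes m}
\]
is a sum of $m$ products, each with a factor $f_j-f_j(0)\psi$ vanishing on $\B_\rho$. It is therefore a sum of split products with \emph{nonempty} outer sets.
\end{remark}

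\section{Normal Composite Fields}\label{sec:normal}

In this section we choose the fields which appear on the right side of the OPE. Some choice is necessary: a composite field can be redefined by adding others with arbitrarily large coefficients, and this would destroy any bound uniform in $B$.

Let $N=\sum_m\lambda^mZ_m/m!$ be a formal series of local fields at $z$. For functions $f_i$ which are constant near $0$ we put
\[
N(f_1,\dots,f_m):=\sum_{I\subset\{1,\dots,m\}}f_I(0)\,Z_{|I|}(f_{I^c})\,,\qquad f_I(0):=\prod_{i\in I}f_i(0)\,.
\]
If $f(0)=1$, the generating series of $N(f,\dots,f)$ is $T_H(N,e^{\lambda V(f)})$. We use the same convention in other fibres and in the presence of spectators. Outer factors vanish at $0$, so \eqref{eq:fact} gives, for a split product,
\begin{equation}\label{eq:factN}
N(g_1,\dots,g_m)=N(g_{J^c})\cdot_HT_H\big(V(g_j):j\in J\big)\,.
\end{equation}

Fix once and for all a smooth function $\psi$ on $\R$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and set $\psi_d(y):=\psi(|y|^{2d+2})$. Then $\psi_d=1$ on $\B_1$ and $\|\psi_d\|_{C^k}\leq C_k(1+d)^k$. For every $\kappa$ we have $\psi_d\in\cD_{1,\kappa}$ as soon as $d$ is large.

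\begin{Definition}\label{def:normal}
The \emph{normal field} $N_B=\sum_m\lambda^mZ_m/m!$ is defined as follows. We take $Z_0=O_B$. For $m\geq1$, $Z_m$ is a linear combination of the monomials $s^jO_{B'}$ with
\begin{equation}\label{eq:resonant}
[B']+j=[B]-mb\,.
\end{equation}
It is fixed by requiring that, at $\ell=0$, the Taylor expansion of $N_B(\psi_{|B|}^{\otimes m})$ in $s$ and $\varphi$ contains none of these monomials.
\end{Definition}

Since $N_B(\psi_{|B|}^{\otimes m})$ is the sum of $Z_m$ and of a polynomial functional built from $Z_0,\dots,Z_{m-1}$, this determines $Z_m$ recursively as a finite sum. The definition does not involve $\kappa$. By \eqref{eq:resonant}, the scaling law \eqref{eq:scaling} holds for $N_B$ with $[X]=[B]$.

\begin{remark}\label{rem:covariant}
The coefficient of $s^j$ in $Z_m$ is a polynomial of dimension $j$ in the derivatives of $h$ at $z$. Indeed, the $s$-derivatives of $\sigma_s,u_s,v_s$ at $s=0$ are polynomials in $y,y'$ whose coefficients have this form. Treating the finitely many relevant coefficients as parameters in Proposition \ref{prop:kernels}(iii), the claim follows from the chain rule. Moreover $\psi_d$ is radial, and $N_B$ is linear in $O_B$ for fixed $n(B)$ and $|B|$. In normal coordinates the $N_B$ at $s=1$ are thus components of local and covariant fields. They span all local fields at $z$, because $N_B=O_B+O(\lambda)$.
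\end{remark}

\begin{theorem}\label{thm:normal}
Let $\gamma_m:=m^2+6m$, and fix $m,n,\kappa$. There is $k$ such that, for $0<r<r'$, $f_i\in\cD_{r,r'}$, $|s|r\leq r_\kappa$, $|s|r'\leq r_*$ and all $B$ with $n(B)\leq n$,
\begin{equation}\label{eq:normalbound}
\|N_B(f_1,\dots,f_m)\|_{r,r',k}\leq C\Big(\frac{\kappa^{\gamma_m}}{r}\Big)^{|B|}\prod_i\|f_i\|_{C^k}\,.
\end{equation}
The functional has degree at most $k$ in $\ell$. The constant $C$ is independent of $B$, $s$ and the $f_i$, and it is locally uniform in $\ell$.
\end{theorem}

\begin{proof}
For $m=0$ this is the bound on $O_B$. Let $m\geq1$ and assume the statement at lower orders. Any finite set of labels $B$ is covered by Proposition \ref{prop:kernels}(iii). We may therefore assume that $d:=|B|$ is so large that $\psi_d\in\cD_{1,\kappa}$. Put $\gamma:=\gamma_{m-1}+2m+2$. Below, $k$ and $C$ may increase from line to line, but they never depend on $B$.

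\medskip\noindent\emph{Step 1: one test function vanishes near the origin.} Let $f_i\in\cD_{\rho,r'}$, with $|s|\rho\leq r_\kappa$ and $|s|r'\leq r_*$, and suppose that one of them vanishes on $\B_\rho$. Lemma \ref{lem:split} yields split products with $J\neq\emptyset$, whose inner factors are constant on a ball of radius at least $\kappa^{-2m-2}\rho$. In \eqref{eq:factN} the first factor has order less than $m$, and the second does not depend on $B$. The inductive hypothesis and Lemma \ref{lem:product} give
\begin{equation}\label{eq:step1}
\|N_B(f_1,\dots,f_m)\|_{\rho,r',k}\leq C(\kappa^\gamma/\rho)^d\prod_i\|f_i\|_{C^k}\,,
\end{equation}
together with a bound on the degree in $\ell$.

\medskip\noindent\emph{Step 2: the reference cutoff.} For $|s|\leq r_\kappa$ put
\[
F:=N_B(\psi_d^{\otimes m})\,,\qquad G:=m\,N_B(-y\cdot\partial\psi_d,\psi_d,\dots,\psi_d)\,.
\]
Both are holomorphic in $s$ and polynomial in $\ell$. Let $F_j^{B'}(\ell)$ and $G^{B'}_j(\ell)$ be their coefficients of $s^jO_{B'}$. Since $y\cdot\partial\psi_d$ vanishes on $\B_1$, we can apply \eqref{eq:step1} to $G$ with $\rho=1$ and $r'=\kappa$. By Lemma \ref{lem:taylor} and Cauchy's estimate in $s$,
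\begin{equation}\label{eq:Gbound}
|G^{B'}_j(\ell)|\leq C(1+d)^{km}\kappa^{\gamma d}\,(1+|B'|)^{2k^2}\kappa^{|B'|}\,r_\kappa^{-j}\,.
\end{equation}
Moreover $G_j^{B'}$ has degree at most $k$ in $\ell$, and it vanishes for $n(B')>k$.

By \eqref{eq:scaling},
\begin{equation}\label{eq:Fscaling}
N_B\big(\psi_d(\cdot/\rho)^{\otimes m}\big)(\varphi)=\rho^{mb-[B]}F^{\rho s,\,\ell-\log\rho}(\delta_\rho\varphi)\,.
\end{equation}
Differentiating at $\rho=1$ and comparing coefficients, we obtain the renormalization group equation
\[
(p-\partial_\ell)F^{B'}_j=G^{B'}_j\,,\qquad p:=mb-[B]+[B']+j\in\tfrac12\mathbb{Z}\,.
\]
If $p\neq0$, its only polynomial solution is
\[
F_j^{B'}=\sum_{i=0}^kp^{-i-1}\partial_\ell^iG_j^{B'}\,,\qquad\text{where }|p|\geq\tfrac12\,.
\]
The case $p=0$ is exactly \eqref{eq:resonant}. Then $F_j^{B'}(0)=0$ by Definition \ref{def:normal}, so that $F^{B'}_j(\ell)=-\int_0^\ell G_j^{B'}$.

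All norms on polynomials of bounded degree are equivalent. Hence in both cases $F_j^{B'}$ satisfies \eqref{eq:Gbound} with another $C$. It has degree at most $k+1$ in $\ell$, and it vanishes for $n(B')>k$. By Lemma \ref{lem:taylor}, $F$ is the sum of its Taylor series in $\fF_{\kappa^2,\kappa^2,k_B}$ for some $k_B$. Summing the estimates for the coefficients, we find a bound whose indices do not depend on $B$:
\begin{equation}\label{eq:Fbound}
\|F\|_{\kappa^2,\kappa^2,k}\leq C(1+d)^{km}\kappa^{\gamma d}\qquad\text{for }|s|\leq r_\kappa/\kappa^2\,.
\end{equation}

\medskip\noindent\emph{Step 3: arbitrary test functions.} Let $f_i\in\cD_{r,r'}$ and put $\rho:=r/\kappa^2$. As in Remark \ref{rem:telescope}, write $f_1\otimes\dots\otimes f_m$ as $f_1(0)\cdots f_m(0)\,\psi_d(\cdot/\rho)^{\otimes m}$ plus $m$ products to which \eqref{eq:step1} applies. For the first term use \eqref{eq:Fscaling} and \eqref{eq:Fbound}. This is allowed because $|\rho s|\leq r_\kappa/\kappa^2$, and because $\delta_\rho$ transforms the radius $r$ into $\kappa^2$. Every contribution is bounded by $C(\kappa^\gamma/\rho)^d\prod_i\|f_i\|_{C^k}$ times a fixed power of $1+d$. We absorb this power in a further factor $\kappa^d$. Since $\gamma+3=\gamma_m$, this proves \eqref{eq:normalbound}.
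\end{proof}

\section{The Operator Product Expansion}\label{sec:ope}

We can now construct the expansion. The argument has two steps. In the first we work in the Hadamard fibre and without spectators, and in the second we pass to an arbitrary Green function. Throughout, $X$ is a product of covariant fields at distinct points of $\B_t$. All constants are locally uniform in these points.

\subsection{Existence and Convergence}

\subsubsection{First Step: The Hadamard Fibre}

Define the radii
\[
R_{-1}:=t\,,\qquad\rho_m:=\kappa^{\gamma_m+2m+2}R_{m-1}\,,\qquad R_m:=\kappa^3\rho_m\,.
\]
Thus $R_L=\kappa^{\beta_L}t$, where $\beta_L:=\sum_{m=0}^L(m^2+8m+5)$.

\begin{proposition}\label{prop:local}
Suppose that $|s|R_L\leq r_\kappa$. For $m\leq L$ there are numbers $\cC^B_m(X)$, holomorphic in $s$ and polynomial in $\ell$ of bounded degree, which vanish for $n(B)$ large and satisfy
\begin{equation}\label{eq:Cbound}
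|\cC^B_m(X)|\leq C\,(R_m/\kappa)^{|B|}\,.
\end{equation}
For $f_i\in\cD_{R_m,r'}$ with $|s|r'\leq r_*$ we have
\begin{equation}\label{eq:localope}
X(f_1,\dots,f_m)=\sum_{I\subset\{1,\dots,m\}}f_I(0)\sum_B\cC^B_{|I|}(X)\,N_B(f_{I^c})\,,
\end{equation}
with absolute convergence in $\fF_{R_m,r',k}$ for some $k$.
\end{proposition}

\begin{proof}
Assume the statement at all orders less than $m$, and let $r:=\kappa^{-2m-2}\rho_m=\kappa^{\gamma_m}R_{m-1}$. For $f_i\in\cD_{r,r'}$ define
\[
Y(f_1,\dots,f_m):=X(f_1,\dots,f_m)-\sum_{|I|<m}f_I(0)\sum_B\cC^B_{|I|}(X)\,N_B(f_{I^c})\,.
\]
By \eqref{eq:normalbound} and \eqref{eq:Cbound} the terms of the series are $O(\kappa^{-|B|})$ in $\fF_{r,r',k}$. Since $n(B)$ is bounded, the series converges absolutely.

Consider a product $g_1\otimes\dots\otimes g_m$ which is split at a radius $\rho\in[\kappa^{-2m}\rho_m,\rho_m]$, with $J\neq\emptyset$. Only subsets $I\subset J^c$ contribute to $Y(g_1,\dots,g_m)$, and the points of $X$ lie in $\B_{\rho/\kappa}$. We apply \eqref{eq:fact} and \eqref{eq:factN} term by term and we use the continuity in Lemma \ref{lem:product}. The result is
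\[
Y(g_1,\dots,g_m)=\Big[X(g_{J^c})-\sum_{I\subset J^c}g_I(0)\sum_B\cC^B_{|I|}(X)\,N_B(g_{J^c\setminus I})\Big]\cdot_HT_H\big(V(g_j):j\in J\big)\,.
\]
The inner factors are constant on $\B_{\rho/\kappa^2}$, and $\rho/\kappa^2\geq r\geq R_{m-1}$. The bracket therefore vanishes by \eqref{eq:localope} at order $|J^c|<m$.

Remark \ref{rem:telescope} now shows that, for $f_i\in\cD_{R_m,r'}$,
\[
Y(f_1,\dots,f_m)=f_1(0)\cdots f_m(0)\,Y(\chi_{\rho_m}^{\otimes m})\qquad\text{in }\fF_{\rho_m,r',k}\,.
\]
For $m=0$ this is trivial. The functional $Y(\chi_{\rho_m}^{\otimes m})$ belongs to $\fF_{\rho_m,\kappa\rho_m,k}$, and we set
\begin{equation}\label{eq:Cdef}
\cC^B_m(X):=Y(\chi_{\rho_m}^{\otimes m})^B\,.
\end{equation}
Lemma \ref{lem:taylor} bounds this by $C(\kappa^2\rho_m)^{|B|}$, which is \eqref{eq:Cbound}. It also shows that $Y(\chi_{\rho_m}^{\otimes m})=\sum_B\cC^B_m(X)O_B$ in $\fF_{R_m,r',k}$. This is the missing term $|I|=m$ of \eqref{eq:localope}. The dependence on $s$ and $\ell$ is preserved, because all series converge uniformly and all degrees in $\ell$ are bounded.
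\end{proof}

\begin{Definition}
The \emph{OPE coefficients} of $X$ are $\cC^B(X):=\sum_m\lambda^m\cC^B_m(X)/m!$, evaluated at $s=1$.
\end{Definition}

\begin{remark}\label{rem:unique}
The coefficients do not depend on the auxiliary choices $\kappa,\chi,t$. Indeed, for every admissible choice, \eqref{eq:localope} holds when all $f_i$ are equal to one fixed $f\in\cD_{r_*/2,\,r_*}$ with $f(0)=1$. Evaluating on polynomials $\varphi$ then determines $\cC^B_m(X)$ from the coefficients of lower order. By \eqref{eq:Cdef}, $\cC_m^B(X)$ depends only on the restriction of $h$ to $\B_{R_m}$. In normal coordinates the construction commutes with isometries preserving $c$. The coefficients are thus local and covariant, and no Green function enters their definition.
\end{remark}

\subsubsection{Second Step: Green Functions and Spectators}

From now on $s=1$, unless stated otherwise.

\begin{lemma}\label{lem:green}
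There is $r_G>0$, independent of $\kappa$, with the following property. Let $P$ be any Green function and let $\rho\leq\min(r_G,r_\kappa)$. Let $G$ be a polynomial functional on $M$ whose support does not meet the interior of $\B_\rho$. Then $F\mapsto(\alpha^H_PF\cdot_PG)(0)$ defines a continuous linear form on $\fF_{\rho/\kappa^2,\,\rho/\kappa,\,k}$, for every $k$.
\end{lemma}

\begin{proof}
Near $(z,z)$ the function $W:=P-H$ solves the elliptic equation $(E_x+E_y)W=w$, with $w$ analytic and independent of $P$. Hence $W$ is analytic, and the difference of any two such functions solves the homogeneous equation. By Lemma \ref{lem:baire} there is $r_1\leq r_*/2$, independent of $P$, such that $W$ is holomorphic on the complex ball of radius $2r_1$ in each variable. Cauchy's estimate gives
\[
W=\sum_{a,a'}W_{aa'}\,e_a\otimes e_{a'}\,,\qquad|W_{aa'}|\leq Cr_1^{-|a|-|a'|}\,.
\]
If $\rho<r_1$, it follows as in Lemma \ref{lem:taylor} that $\Upsilon_W$, and hence $\alpha^H_P$, is bounded on $\fF_{\rho/\kappa^2,\rho/\kappa,k}$.

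As in Lemma \ref{lem:product}, it remains to check that $y'\mapsto P(\cdot,y')$ is smooth near the support of $G$, with values in the normed space on which $F$ is defined. For $|y'|\leq r_1$ we write $P=H+W$ and use Lemma \ref{lem:cone}. Away from $\B_{3r_1/4}$, the map is smooth with values in the solutions of $E\varphi=0$ on the interior of $\B_{r_1/2}$. By Lemma \ref{lem:baire}, $\|\cdot\|_{r_2}$ is a continuous norm on these solutions for some $r_2<r_1/2$. We take $r_G:=r_2$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $L\in\mathbb{N}$ and $K>1$ there is $r_0>0$ such that the following holds whenever $K^2t<R\leq r_0$. Let $X$ be a product of covariant fields at distinct points of $\B_t$, and let $S$ be a product of local fields at distinct points of $M$ outside the interior of $\B_R$. Let $P$ be any Green function, and let $f\in C_c^\infty(M)$ be equal to $1$ on $\B_R$. Then, at each order $\lambda^m$ with $m\leq L$,
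\begin{equation}\label{eq:main}
\langle X\,S\rangle=\sum_B\cC^B(X)\,\langle N_B\,S\rangle\,.
\end{equation}
Only labels with bounded $n(B)$ contribute, and for these
\[
|\cC^B(X)|\leq C\,(Kt)^{|B|}\,,\qquad|\langle N_B\,S\rangle|\leq C\,(K/R)^{|B|}\,.
\]
In particular the series converges absolutely, and the terms with $|B|\geq d$ sum to $O(\theta^d)$ for every $\theta>K^2t/R$.

For fixed $K$ one can take $r_0\geq C_K^{-1}(1+L)^{-6}$. In a conformal chart one can take $r_0$ independent of both $L$ and $K$.
\end{theorem}

\begin{proof}
Put $\kappa:=\min(2,K^{1/\beta_L})$ and $r_0:=\min(r_G,r_\kappa)$. Then $R_L\leq Kt<r_\kappa$, so Proposition \ref{prop:local} applies and gives the first bound. The statements on the size of $r_0$ follow from Lemma \ref{lem:cone}, since $\beta_L=O((1+L)^3)$.

Let $m\leq L$ and decompose $f^{\otimes m}$ by Lemma \ref{lem:split}, starting from the radius $R$. Consider one of the resulting products, split at a radius $\rho$. Its outer set $J$ may now be empty. Its inner factors are constant on the ball of radius
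\[
\rho/\kappa^2\geq\kappa^{-2L-2}R\geq R/K>R_L\,.
\]
Put $G:=T_P(S,V(g_j):j\in J)$. Support factorization and equivariance give
\begin{align*}
T_P(X,S,V(g_1),\dots,V(g_m))&=\alpha^H_P\big[X(g_{J^c})\big]\cdot_PG\,,\\
T_P(N_B,S,V(g_1),\dots,V(g_m))&=\alpha^H_P\big[N_B(g_{J^c})\big]\cdot_PG\,.
\end{align*}
We evaluate at $\varphi=0$. By Lemma \ref{lem:green} and Theorem \ref{thm:normal}, the second line is bounded by $C(\kappa^{\gamma_L+2L+2}/R)^{|B|}\leq C(K/R)^{|B|}$. This gives the second bound.

By the same lemma we may insert \eqref{eq:localope} in the first line and sum term by term. Since $g_j(0)=0$ for $j\in J$, we obtain at $\varphi=0$
\[
T_P(X,S,V(g_1),\dots,V(g_m))=\sum_{I\subset\{1,\dots,m\}}g_I(0)\sum_B\cC^B_{|I|}(X)\,T_P\big(N_B,S,V(g_j):j\notin I\big)\,.
\]
Both sides are multilinear in the $g_i$, so the identity holds for $f^{\otimes m}$ as well. It is then the coefficient of $\lambda^m/m!$ in
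\[
T_P(X,S,e^{\lambda V(f)})=\sum_B\cC^B(X)\,T_P(N_B,S,e^{\lambda V(f)})\qquad\text{at }\varphi=0\,.
\]
Division by $T_P(e^{\lambda V(f)})(0)=1+O(\lambda)$ yields \eqref{eq:main} and preserves the bounds.
\end{proof}

\begin{remark}
Analytic conformal charts exist on every analytic surface and on every space of constant curvature, in particular on spheres and on hyperbolic spaces. In such a chart, for $f=1$ on $\B_{r_0}$, we may let $K$ tend to $1$. Then \eqref{eq:main} holds \emph{at all orders simultaneously} on the domain
\[
\max_i|x_i|<\min\big(r_0,\;\min_j|x_j'|\big)\,,
\]
where the $x'_j$ are the positions of the spectators in the chart. The restriction by the nearest spectator cannot be relaxed. For $X=\varphi(x)$ and $S=\varphi(x')$ the term of order $\lambda^0$ is the Taylor series of $P(\cdot,x')$, which diverges on the ray through $x'$ beyond that point.
\end{remark}

\begin{remark}
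The proofs apply unchanged to finitely many interactions $V_1,\dots,V_p$ with independent couplings. Each test function then carries the label of its vertex, and $mb$ is replaced by the sum of the numbers $D-[V_i]$ over the vertices. At any finite order this covers interactions which are formal series in $\lambda$. In particular one may add to $V$ the covariant counterterms which describe a change of renormalization prescription \cite{HW03,DDR20}.
\end{remark}

\subsection{Associativity and the Short Distance Expansion}

We conclude with two consequences, keeping the notation of Theorem \ref{thm:main}. The coefficients $\cC^B(\,\cdot\,)$ are extended linearly over formal series in $\lambda$.

\begin{corollary}
Suppose that $K^2t<R\leq t'$ and $Kt'\leq r_0$. Let $X$ be as above, and let $S$ be a product of covariant fields at distinct points with $R\leq|x_j'|\leq t'$. Then, up to order $L$ and with absolute convergence,
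\[
\cC^B(X\,S)=\sum_{B'}\cC^{B'}(X)\,\cC^B(N_{B'}\,S)\,.
\]
\end{corollary}

\begin{proof}
Let $\rho_m$ be the radii associated with $t'$. The recursion \eqref{eq:Cdef} defines the coefficients of a product $X'$ in $\B_{t'}$ as linear functions of the functionals $X'(\chi_{\rho_m}^{\otimes m})$, $m\leq L$. By Lemma \ref{lem:taylor} and Theorem \ref{thm:normal}, these linear functions are continuous in the norms of $\fF_{\rho_m,\kappa\rho_m,k}$ for any fixed $k$.

Now repeat the proof of Theorem \ref{thm:main} with $H$ in place of $P$ and $f=\chi_{\rho_m}$, using Lemma \ref{lem:product} instead of Lemma \ref{lem:green}. It shows that the expansion of $X$ inside $(XS)(\chi_{\rho_m}^{\otimes m})$ converges absolutely in $\fF_{R,\kappa\rho_m,k}$, for some $k$. Since $R\leq\rho_m$, the coefficients can be computed term by term.
\end{proof}

\begin{corollary}
Let $X$ be a product of covariant fields at distinct points of $\B_1$. There are local fields $\cC_\Delta(X;\log\tau)$ at $z$, of dimension $\Delta\in\frac12\mathbb{Z}$, which at each order in $\lambda$ are polynomials in $\log\tau$ and in the derivatives of $\varphi$ and $h$ at $z$, and which have the following property. For $S,P,f,R$ as in Theorem \ref{thm:main} and $0<K^2\tau<R$,
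\begin{equation}\label{eq:graded}
\langle X_\tau\,S\rangle=\sum_\Delta\tau^{\Delta-[X]}\,\big\langle\cC_\Delta(X;\log\tau)\,S\big\rangle
\end{equation}
up to order $L$, with absolute convergence.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:local} with $t=1$ and $|s|\leq r_\kappa/K$, and expand $\cC^B_m(X)=\sum_js^j\cC^B_{m,j}(\ell)$. The $\cC^B_{m,j}$ are polynomials in $\ell$ of bounded degree, with coefficients bounded by $CK^{|B|}(K/r_\kappa)^j$. Applying \eqref{eq:scaling} to the recursion \eqref{eq:Cdef}, we find at $s=1$
\[
\cC^B_m(X_\tau)=\sum_j\tau^{mb+[B]+j-[X]}\,\cC^B_{m,j}(\ell-\log\tau)\,.
\]
We insert this in \eqref{eq:main}. The double series in $B$ and $j$ converges absolutely, because $K^2\tau<R\leq r_\kappa$. We may thus collect its terms as
\[
\cC_\Delta(X;\log\tau):=\sum_{mb+[B]+j=\Delta}\frac{\lambda^m}{m!}\,\cC^B_{m,j}(\ell-\log\tau)\,N_B\,,
\]
which is a finite sum at each order. Finally, by \eqref{eq:Cdef} and the argument of Remark \ref{rem:covariant}, $\cC^B_{m,j}$ is a pointwise limit of polynomials of dimension $j$ in the derivatives of $h$ at $z$. These form a finite dimensional space, so that $\cC^B_{m,j}$ is such a polynomial as well.
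\end{proof}

\begin{remark}
Each $\cC_\Delta$ can be rewritten as a finite sum in any basis of composite fields. Hence \eqref{eq:graded} is independent of the normalization made in Definition \ref{def:normal}. It states that the asymptotic expansion of $\langle X_\tau S\rangle$ in powers and logarithms of $\tau$ converges to the correlation function itself.
\end{remark}

\appendix
\section{Uniform Analyticity of Solutions}\label{app}

We record the form of elliptic regularity used in Lemma \ref{lem:green}.

\begin{lemma}\label{lem:baire}
Let $Q$ be an elliptic operator with analytic coefficients on an open set $U\ni0$ of a Euclidean space. There is a complex ball centred at $0$ to which every solution of $Q\varphi=0$ on $U$ extends holomorphically. The supremum of the extension is bounded by a continuous seminorm of $\varphi\in C^\infty(U)$.
\end{lemma}

\begin{proof}
Solutions of elliptic equations with analytic coefficients and analytic sources are analytic \cite[Thm. 8.6.1]{Ho03}. The Fr\'echet space $\ker Q$ is therefore the union over $j\in\mathbb{N}$ of the closed, convex, balanced sets
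\[
\{\varphi\,:\,|\partial^\alpha\varphi(0)|\leq j^{|\alpha|+1}\alpha!\ \text{ for all }\alpha\}\,.
\]
By Baire's theorem one of them is a neighbourhood of zero. Hence $|\partial^\alpha\varphi(0)|\leq p(\varphi)j^{|\alpha|}\alpha!$ for some $j$ and some continuous seminorm $p$. The Taylor series then converges on a fixed complex ball, and it represents $\varphi$ at the real points of this ball by the identity theorem.
\end{proof}

\end{document}
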